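\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fp}{\mathbb{F}_p}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{varnote}{Note}
\newenvironment{note}{\begin{varnote}\upshape}{\end{varnote}}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }%
  {\hfill$\square$\par\medskip}

\begin{document}

\title{The quantized Witt algebra in characteristics $0$ and $p$\\
from the binomial formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Grunspan's two theorems on the explicit
  quantization of the Witt algebra in characteristic $0$ and of its
  restricted enveloping algebra in characteristic $p$. One argument covers
  both characteristics, without reduction modulo $p$. The coproduct and the
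  antipode come from a single binomial formula, used for two values of the
  exponent.

  \textbf{Keywords:} Witt algebra, Jordanian twist, antipode, restricted
  enveloping algebra.

  \textbf{A.M.S. subject classification:} 16T05, 17B37, 17B50, 17B62
\end{abstract}

\emph{``Je n'ai fait celle-ci plus longue que parce que je n'ai pas eu le
loisir de la faire plus courte.''} (Pascal)

\section{Introduction}

This article is concerned with the explicit quantization of Lie bialgebras of
Cartan type. For the Witt algebra, Grunspan \cite{Gr} gave closed formulas
for the coproduct and the antipode obtained from the twist $F$ of Giaquinto
and Zhang \cite{GZ}, and derived from them Hopf algebras of dimension $p^p$
in characteristic $p$. These results are Theorems \ref{thzero} and \ref{thp}
below. Our aim is to prove them simply.

The usual method is written out by Hu and Wang \cite{HW} for generalized Witt
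algebras. One introduces shifted versions of $F$, of
$u=m(S_0\otimes\Id)(F)$ and of their inverses. One multiplies these four
families of series by means of identities between factorials, and moves the
generators and their powers across them by rearranging double sums.
Characteristic $p$ then requires an integrality lemma, a reduction modulo $p$
and a descent to the restricted quotient. None of these steps occurs here.
Our only tool is Lemma \ref{binom}, which is the binomial formula with an
operator as exponent. In particular, the element $u$ is never formed. We do
not assume that $F$ is a twist, nor do we use Drinfeld's twisting theorem.

Some ingredients are known. The expression of the twist as a power goes back
to Gerstenhaber, Giaquinto and Schack \cite{GGS} and to Ogievetsky \cite{O};
it is applied to Witt algebras in characteristic $0$ in \cite{BKU}. Our
verification of the cocycle equation is the factorization argument found in
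Kulish, Lyakhovsky and Mudrov \cite[Section 2]{KLM}. Gelaki observed that the
twist has an analogue in characteristic $p$, and used it to obtain triangular
Hopf algebras from the Witt algebra \cite[Example 6.14 ff.]{Ge}. For integer
exponents, Lemma \ref{binom} is classical. What we add is the derivation of
the closed formulas from this lemma, in all characteristics at once, and
especially the argument for the antipode, which we have not seen elsewhere.

Section \ref{seczero} contains the whole argument and its application to
characteristic $0$. In Section \ref{secp} we read off the result in
characteristic $p$.

\subsection{The Witt algebra}

\begin{definition}
  The Witt algebra $W$ is the Lie algebra over $\mathbb{Q}$ with basis
  $(L_k)_{k\in\mathbb{Z}}$ and bracket $[L_k,L_l]=(l-k)L_{k+l}$.
\end{definition}

For a non-zero integer $i$, put $r:=L_0\otimes L_i$. Taft \cite{T} showed
that $r-r^{21}$ makes $W$ a triangular Lie bialgebra. This is the structure
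to be quantized.

\subsection*{Notations.}

The field $K$ is $\mathbb{Q}$ or $\Fp$. The symbol $\sum_l$ denotes a sum
over all $l\geq0$ if $K=\mathbb{Q}$, and over $0\leq l\leq p-1$ if $K=\Fp$,
so that $l!$ is always invertible. For such $l$ and for $a$ in a $K$-algebra,
we write
\[
  a^{(l)}:=a(a+1)\cdots(a+l-1),\qquad
  \binom{a}{l}:=\frac{a(a-1)\cdots(a-l+1)}{l!}.
\]
Thus
\begin{equation}\label{rising}
  \binom{-a}{l}=(-1)^l\,\frac{a^{(l)}}{l!},\qquad
  \binom{a+l}{l}=\frac{(a+1)^{(l)}}{l!}.
\end{equation}
Tensor products over $K[[t]]$ are $t$-adically completed.

\section{\label{seczero}Quantization of Taft's Lie bialgebra}

We first give a meaning to powers whose exponent is not a number.

\begin{definition}
  Let $B$ be a $K$-algebra. An \emph{exponent} is an element $a\in B$ and a
  \emph{base} is an element $y\in1+tB[[t]]$, subject to $a^p=a$ and $y^p=1$
  when $K=\Fp$. If $a$ and $y$ commute, we put
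  \[
    y^a:=\sum_l\binom{a}{l}(y-1)^l .
  \]
\end{definition}

For $a\in\mathbb{N}$ this is the ordinary power. (Over $\Fp$, both depend
only on $a$ modulo $p$, and they agree for $a<p$.) Scalars and $K$-linear
combinations of commuting exponents are exponents, and products of commuting
bases are bases. A morphism of $K[[t]]$-algebras
$\varphi:B[[t]]\to B'[[t]]$ with $\varphi(a)\in B'$ sends $y^a$ to
$\varphi(y)^{\varphi(a)}$.

\begin{lemma}\label{binom}
  If the exponents $a,b$ and the bases $y,z$ commute pairwise, then
  \begin{equation}\label{laws}
    y^{a+b}=y^ay^b,\qquad (yz)^a=y^az^a .
  \end{equation}
  In particular, $y^{-a}$ is the inverse of $y^a$. If $x\in B$ commutes with
  $a$, then
  \begin{equation}\label{move}
    x\,y^a=y^a\sum_l\binom{a}{l}\,y^{-l}\ad(1-y)^l(x).
  \end{equation}
\end{lemma}

\begin{proof}
  Suppose first that $a,b\in\mathbb{N}$; if $K=\Fp$, we may take them smaller
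  than $p$. Then (\ref{laws}) is clear, and (\ref{move}) is the binomial
  formula for the $a$-th power of the operator $x\mapsto xy$, which is the
  sum of the commuting operators $x\mapsto yx$ and $\ad(1-y)$.

  In general, fix one of the identities and replace $B$ by the centralizer of
  the exponents occurring in it, so that they become central. In the
  difference of the two sides, the coefficient of $t^n$ is $P(a,b)$ for a
  polynomial $P\in B[X,Y]$ built from $x,y,z$ alone. We have just seen that
  $P$ vanishes on $\mathbb{N}^2$. Hence $P=0$ if $K=\mathbb{Q}$, and
  $P\in(X^p-X,\,Y^p-Y)$ if $K=\Fp$. In both cases $P(a,b)=0$.
\end{proof}

Let $(A,m,\Delta_0,S_0,\varepsilon)$ be a Hopf algebra over $K$ with two
primitive elements $h,e$ such that
\begin{equation}\label{hyp}
  [h,e]=e,\qquad\text{and also}\quad h^p=h,\quad e^p=0\quad\text{if }K=\Fp .
\end{equation}
Then $h$ is an exponent and $g:=1-et$ is a base. A subscript on $g$ or $h$
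indicates its place in a tensor product: $h_1=h\otimes1$, $g_2=1\otimes g$,
and so on. We put
\[
  J:=g_2^{\,h_1},\qquad \Delta(x):=J\Delta_0(x)J^{-1}\quad(x\in A[[t]]).
\]
Over $\mathbb{Q}$, the element
$J^{-1}=\sum_l\frac{1}{l!}h^{(l)}\otimes e^lt^l$ is the twist $F$ of
\cite{GZ}.

We say that $x\in A$ has \emph{weight} $\lambda\in K$ if $[h,x]=\lambda x$.
In that case $P(h)x=xP(h+\lambda)$ for all $P\in K[X]$. So
$J(x\otimes1)=(x\otimes1)g_2^{\,h_1+\lambda}$, that is,
\begin{equation}\label{left}
  J(x\otimes1)J^{-1}=x\otimes g^\lambda .
\end{equation}

\begin{proposition}\label{hopf}
  With the product $m$, the coproduct $\Delta$ and the counit $\varepsilon$,
  $A[[t]]$ is a Hopf algebra which reduces to $A$ modulo $t$. The elements
  $g^\lambda$, $\lambda\in K$, are group-like.
\end{proposition}

\begin{proof}
  The map $\Delta$ is a morphism of algebras, equal to $\Delta_0$ modulo $t$.
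  It has counit $\varepsilon$, because $(\varepsilon\otimes\Id)(J)=g^0=1$ and
  $(\Id\otimes\varepsilon)(J)=1^h=1$. By (\ref{left}),
  $\Delta(e)=e\otimes g+1\otimes e$. Hence $\Delta(g)=g\otimes g$, and
  $g^\lambda$ is group-like by (\ref{laws}). Using (\ref{laws}) again,
  \[
    J_{12}\,(\Delta_0\otimes\Id)(J)
    =g_2^{\,h_1}g_3^{\,h_1+h_2}
    =(g_2g_3)^{h_1}g_3^{\,h_2}
    =(\Id\otimes\Delta)(J)\,J_{23}
    =J_{23}\,(\Id\otimes\Delta_0)(J).
  \]
  The maps $(\Delta\otimes\Id)\Delta$ and $(\Id\otimes\Delta)\Delta$ are the
  conjugates of the iterated coproduct of $A$ by the first and the last of
  these elements, so they are equal. Finally, the convolution algebra
  $\operatorname{End}_{K[[t]]}(A[[t]])$ is $t$-adically complete, and $\Id$
  has the inverse $S_0$ modulo $t$. So $\Id$ has an inverse $S$, which is the
  antipode.
\end{proof}

For $A=U(W)$, this Hopf algebra is the one described in
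\cite[Theorem 1]{Gr}.

\begin{theorem}\label{thzero}
  Let $i$ be a non-zero integer, $h:=\frac1iL_0$ and $e:=iL_i$. The algebra
  $U(W)[[t]]$, with its usual product, carries a non-commutative and
  non-cocommutative Hopf algebra structure which quantizes Taft's Lie
  bialgebra and satisfies, for all $k\in\mathbb{Z}$,
  \begin{align*}
    \Delta(L_k)&=L_k\otimes(1-et)^{\frac ki}
      +\sum_{l=0}^\infty(-1)^li^l\frac{\prod_{j=-1}^{l-2}(k+ji)}{l!}\,
      h^{(l)}\otimes(1-et)^{-l}L_{k+li}\,t^l,\\
    S(L_k)&=-(1-et)^{-\frac ki}\sum_{l=0}^\infty
      i^l\frac{\prod_{j=-1}^{l-2}(k+ji)}{l!}\,L_{k+li}\,(h+1)^{(l)}t^l,\\
    \varepsilon(L_k)&=0 .
  \end{align*}
\end{theorem}

We prove the formulas for an arbitrary $A$. Put $d:=\ad(e)$. This operator
preserves the primitive elements of $A$ and raises weights by $1$.

\begin{proposition}\label{formulas}
  If $x\in A$ is primitive for $\Delta_0$ and has weight $\lambda$, then
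  \begin{align}
    \Delta(x)&=x\otimes g^\lambda
      +\sum_l\binom{-h}{l}\otimes g^{-l}d^l(x)\,t^l,\label{cop}\\
    S(x)&=-g^{-\lambda}\sum_l d^l(x)\binom{h+l}{l}t^l.\label{ant}
  \end{align}
\end{proposition}

\begin{proof}
  By (\ref{left}),
  \begin{equation}\label{split}
    J(1\otimes x)J^{-1}=\Delta(x)-x\otimes g^\lambda .
  \end{equation}
  Since $\ad(1-g)=td$, formula (\ref{move}) gives, for any exponent $a\in A$,
  \begin{equation}\label{right}
    g_2^{-a\otimes1}\,(1\otimes x)\,g_2^{\,a\otimes1}
    =\sum_l\binom{a}{l}\otimes g^{-l}d^l(x)\,t^l .
  \end{equation}
  For $a=-h$, the left sides of (\ref{split}) and (\ref{right}) are the same.
  This proves (\ref{cop}).

  Now take $a=h-\lambda$ and multiply (\ref{right}) on the left by
  $g_2^{-\lambda}$. We get
  \[
    J^{-1}(1\otimes xg^{-\lambda})J=\sum_l c_l\,\bigl(1\otimes d^l(x)\bigr),
    \qquad c_l:=\binom{h-\lambda}{l}\otimes g^{-\lambda-l}\,t^l .
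  \]
  Conjugate by $J$, which commutes with $c_l$, and apply (\ref{split}) to the
  primitive element $d^l(x)$, of weight $\lambda+l$:
  \begin{equation}\label{key}
    1\otimes xg^{-\lambda}
    =\sum_l c_l\,\Delta\bigl(d^l(x)\bigr)
     -\sum_l\binom{h-\lambda}{l}d^l(x)\,t^l\otimes1 .
  \end{equation}
  By the antipode axiom, $m\circ(\Id\otimes S)$ sends
  $(v\otimes w)\Delta(z)$ to $\varepsilon(z)\,vS(w)$. It therefore kills the
  first sum in (\ref{key}). As $g^{-\lambda}$ is group-like, what remains is
  \[
    g^\lambda S(x)=-\sum_l\binom{h-\lambda}{l}d^l(x)\,t^l
    =-\sum_l d^l(x)\binom{h+l}{l}t^l ,
  \]
  which is (\ref{ant}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thzero}]
  In $A=U(W)$ we have $[h,e]=e$, and $L_k$ is primitive of weight $k/i$.
  Iterating $d(L_k)=i(k-i)L_{k+i}$ gives
  \begin{equation}\label{dl}
    d^l(L_k)=i^l\prod_{j=-1}^{l-2}(k+ji)\;L_{k+li}.
  \end{equation}
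  In view of (\ref{rising}), Propositions \ref{hopf} and \ref{formulas} give
  the Hopf algebra and the stated formulas. The product is that of $U(W)$, so
  it is not commutative. Modulo $t^2$ we have $J\equiv1-rt$, whence
  $\Delta(x)-\Delta^{\mathrm{op}}(x)\equiv[\Delta_0(x),r-r^{21}]\,t$. Thus
  $\Delta$ quantizes Taft's structure. For $x=h$ the right side is
  $(r-r^{21})t\neq0$, so $\Delta$ is not cocommutative.
\end{proof}

\section{\label{secp}Quantization of the restricted enveloping algebra}

From now on $p$ is an odd prime and $K=\Fp$. Propositions \ref{hopf} and
\ref{formulas} were proved over this field too, so we can apply them directly
to the restricted enveloping algebra.

\begin{definition}
  The modular Witt algebra $\mathfrak{D}$ is the Lie algebra over $\Fp$ with
  basis $(D_k)_{k\in\Fp}$ and bracket $[D_k,D_l]=(l-k)D_{k+l}$.
\end{definition}

It is the restricted Lie algebra of derivations of $\Fp[X]/(X^p-1)$, with
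$D_k=X^{k+1}\frac{\mathrm{d}}{\mathrm{d}X}$. Its restricted enveloping
algebra $U_c(\mathfrak{D})$ is the quotient of $U(\mathfrak{D})$ by the
relations $D_0^p=D_0$ and $D_k^p=0$ for $k\neq0$. It has dimension $p^p$
\cite[Chapter V]{J}, and its usual Hopf algebra structure makes the $D_k$
primitive.

For $a,k\in\Fp$ and $0\leq l\leq p-1$, put
\[
  N(a,k,l):=\frac{a^l}{l!}\prod_{j=0}^{l-1}(k+ja)\in\Fp .
\]
Since $l!$ is prime to $p$, this is the coefficient which \cite{Gr} defines
by lifting $a$ and $k$ to integers. We can now state and prove
\cite[Theorem 2]{Gr}.

\begin{theorem}\label{thp}
  Let $i\in\Fp-\{0\}$, $h:=\frac1iD_0$ and $e:=iD_i$. The algebra
  $U_c(\mathfrak{D})[t]$, with its usual product, is a Hopf algebra over
  $\Fp[t]$ for the maps determined by
  \begin{align*}
    \Delta(D_k)&=D_k\otimes(1-et)^{\frac ki}
      +\sum_{l=0}^{p-1}(-1)^lN(i,k-i,l)\,
      h^{(l)}\otimes(1-et)^{-l}D_{k+li}\,t^l,\\
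    S(D_k)&=-(1-et)^{-\frac ki}\sum_{l=0}^{p-1}
      N(i,k-i,l)\,D_{k+li}\,(h+1)^{(l)}t^l,\\
    \varepsilon(D_k)&=0
  \end{align*}
  for $k\in\Fp$. At $t=0$ it is the usual Hopf algebra $U_c(\mathfrak{D})$.
  Each non-zero value of $t$ in $\Fp$ gives a Hopf algebra of dimension $p^p$
  which is neither commutative nor cocommutative.
\end{theorem}

\begin{proof}
  The relations (\ref{hyp}) hold in $A=U_c(\mathfrak{D})$, the element $D_k$
  is primitive of weight $k/i$, and (\ref{dl}) holds with $D$ in place of
  $L$. So Propositions \ref{hopf} and \ref{formulas} give a Hopf algebra
  structure on $A[[t]]$ which deforms $A$ and satisfies the stated formulas.
  Every $g^\lambda$, $\lambda\in\Fp$, is one of the polynomials
  $1,g,\dots,g^{p-1}$. Hence $\Delta(D_k)$ and $S(D_k)$ are polynomials in
  $t$. As the $D_k$ generate $A$, the structure restricts to $A[t]$.

  Give $t$ a non-zero value. The algebra is then $A$, which is
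  non-commutative of dimension $p^p$. By (\ref{cop}),
  \[
    \Delta(h)=h\otimes1+1\otimes h+h\otimes w,\qquad w:=g^{-1}et\neq0 .
  \]
  Since $w$ commutes with $e$ and $h$ does not, $h$ and $w$ are linearly
  independent. So $\Delta(h)$ is not symmetric.
\end{proof}

\begin{note}
  The introduction of \cite{HW} asserts that the modular theorem of \cite{Gr}
  is valid only for $i=1$. That article works with a basis of the Witt
  algebra indexed by $-1,\dots,p-2$, which is not periodic. For the basis
  $(D_k)$, the proof above establishes the theorem for every $i\neq0$. The
  $p-1$ families do coincide after a change of parameter: the automorphism
  $D_k\mapsto i^{-1}D_{ik}$, $t\mapsto i^2t$ of $U_c(\mathfrak{D})[t]$
  respects $\Delta_0$ and sends $(D_0,\,1-D_1t)$ to
  $(i^{-1}D_0,\,1-iD_it)$, so it carries the element $J$ attached to $1$ to
  the one attached to $i$.
\end{note}

\end{document}
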